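\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\tpt}{$(\mathbf{2+2})$}
\DeclareMathOperator{\pmat}{pm}

\begin{document}

\title[Posets, chord diagrams and dimension]
{{\tpt}-free posets, marked chord diagrams\\ and the complexity of dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every fixed $k\ge3$, it is NP-complete to decide
whether a \tpt-free poset, or interval order, has dimension at most $k$.
This settles the complexity of dimension for interval orders, the case
$k\le2$ being polynomial for all posets. The proof translates realizers
into markings of chord diagrams. Its main gadget is obtained by removing
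the last chord from a smallest diagram that has no marking, and comparing
the sites where a chord can be put back.

We also prove that counting the linear extensions of a \tpt-free poset is
\#P-complete.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper shows that the dimension of a \tpt-free poset is hard to
compute. More precisely, deciding whether it is at most $k$ is NP-complete
for each fixed $k\ge3$. The reduction goes from Boolean formulas to posets
through an intermediate family of objects: chord diagrams in which every
chord carries $k$ coloured marks.

Any finite family of closed real intervals is ordered by declaring that
$x<y$ when $x$ lies entirely to the left of $y$. The posets obtained in
this way are the \emph{interval orders}. By a theorem of
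Fishburn~\cite{fishburn} they are also the \emph{\tpt-free} posets, those
in which no four elements induce two unrelated 2-element chains. A
\emph{realizer} of a poset $P$ is a list of linear extensions whose
intersection is $P$. The \emph{dimension} $\dim P$, introduced by Dushnik
and Miller~\cite{DM}, is the length of a shortest realizer.

Posets of dimension at most 2 can be recognized in polynomial time.
Yannakakis~\cite{yannakakis} proved that recognizing those of dimension at
most $k$ is NP-complete for $k\ge3$. This remains true for posets of height
two; the last case, $k=3$, is due to Felsner, Musta\c{t}\u{a} and
Pergel~\cite{FMP}. Interval orders behave quite differently from the posets
in these reductions. When all intervals have the same length the dimension
is at most 3~\cite{rabinovitch}, and is therefore easy to compute. In
general it is unbounded~\cite{BRT}, but it is only $O(\log\log n)$ for $n$
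elements~\cite{FHRT}. Whether it can be computed in polynomial time is an
old open problem, recorded for instance in Felsner's thesis~\cite{felsner}.
We know of no earlier hardness result, even when $k$ is part of the input.

Our approach resembles the enumerative work of Bousquet-M\'elou, Claesson,
Dukes and Kitaev~\cite{BCDK}, with which it shares two ideas. The first is to
see a \tpt-free poset as a chord diagram. They show that the poset
remembers all of the diagram except the order of neighbouring endpoints of
the same kind, so there is room in it for an arbitrary bipartite graph. The
second is to understand such an object by removing a maximal element and
examining the sites where one can be added. They count these sites, which
leads to ascent sequences. We attach a cost to each site instead.

In Section~\ref{sec:mark} we associate a \tpt-free poset with every chord
diagram, and describe its realizers by marks on the chords. Encoding a
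linear extension by one point in each interval is a standard device, and
crossings of intervals have been used before to bound the dimension;
see~\cite{felsner,KT}.

Marks may lie anywhere on a chord, and this freedom is the obstacle to a
reduction. In Section~\ref{sec:weight} we show that any prescribed number
of them can be forced to an endpoint. The gadget that does this is
extracted from a smallest diagram with no marking. Minimal obstructions
have served as gadgets in Ramsey theory~\cite{BEL} and in
satisfiability~\cite{KST}, and our argument is of the same family.

Section~\ref{sec:dim} contains the reduction and the main result,
Theorem~\ref{thm:main}.

In Section~\ref{sec:count} we store a bipartite graph in the chords once
more, and deduce that counting linear extensions of \tpt-free posets is
\#P-complete. Section~\ref{sec:open} lists some problems that we leave
open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
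\section{Realizers and marked chord diagrams}\label{sec:mark}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{chord} is a real interval $x=[\ell(x),r(x)]$ with $\ell(x)<r(x)$.
It \emph{opens} at $\ell(x)$ and \emph{closes} at $r(x)$. A \emph{diagram}
is a finite set of chords whose endpoints are all distinct. We write
$$
x\to y \quad\text{if}\quad \ell(x)<\ell(y)<r(x)<r(y),
$$
and call such a pair a \emph{crossing}. Two chords that do not cross are
nested or disjoint.

Let $P(D)$ be the interval order formed by the chords of a diagram $D$
together with one interval $[e,e]$ for each endpoint $e$. We call these
additional elements \emph{points}, and identify $[e,e]$ with $e$. The poset
$P(D)$ has $3|D|$ elements. It depends only on the left-to-right order of
the endpoints, and this order is how diagrams are given to an algorithm.

Fix an integer $k\ge2$. The elements of $[k]=\{1,\dots,k\}$ are called
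\emph{colours}. A \emph{marking} of $D$ assigns to each chord $x$ real
numbers $x_1,\dots,x_k\in x$, its \emph{marks}, in such a way that
\begin{enumerate}
\item[(M1)] some mark of $x$ equals $\ell(x)$, and some mark of $x$ equals
  $r(x)$;
\item[(M2)] for every crossing $x\to y$ there is a colour $i$ with
  $x_i\ge y_i$.
\end{enumerate}
A diagram that has a marking is \emph{markable}. Markings remain markings
when chords are deleted, when the colours are permuted, and when the line
is transformed by a nonconstant affine map. This includes reflections,
which reverse both the arrow and the inequality in (M2).

\begin{example}\label{ex:triangle}
Let $D=\{[1,4],[2,5],[3,6]\}$, so that any two chords cross. For $k=2$ all
marks lie at endpoints, and (M2) says that crossing chords carry different
colours at their left endpoints. Thus $D$ is not markable. For $k=3$ it has
the marking
$$
(1,4,3),\qquad (2,5,3),\qquad (3,6,3).
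$$
In the same way, three colours suffice for any number of chords through a
common point: one colour placed at that point takes care of all crossings.
\end{example}

\begin{proposition}\label{prop:mark}
A nonempty diagram $D$ is markable if and only if $\dim P(D)\le k$.
\end{proposition}

\begin{proof}
Let $L_1,\dots,L_k$ be a realizer of $P(D)$, with repetitions allowed. For
each element $u$ of $P(D)$ set
$$
u_i=\max\{\,\ell(z) : z=u \text{ or $z$ precedes $u$ in $L_i$}\,\}.
$$
An element $z$ with $\ell(z)>r(u)$ comes after $u$ in $L_i$, so that
$\ell(u)\le u_i\le r(u)$. In particular $e_i=e$ for a point $e$. Moreover
$u_i$ is weakly increasing along $L_i$. If $u$ and $v$ are incomparable,
then $v$ precedes $u$ in some $L_i$, and for this colour $u_i\ge v_i$.
Taking for $(u,v)$ the pairs $(\ell(x),x)$ and $(x,r(x))$ gives (M1).
Taking a crossing gives (M2).

Now suppose that a marking is given, and put $e_i=e$ for every point $e$.
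Let $L_i$ list the elements $u$ by increasing value of $u_i$. Ties are
broken by \emph{decreasing} midpoint, and then arbitrarily. If $u<v$ in
$P(D)$, then $u_i\le r(u)<\ell(v)\le v_i$. Hence $L_i$ is a linear
extension.

To see that these extensions form a realizer we use the usual reduction to
critical pairs~\cite{RR}. Assume that there are incomparable elements $u$
and $v$ such that $u$ precedes $v$ in every $L_i$. Choose them as far apart
as possible in $L_1$. If $\ell(v)<\ell(u)$, then the point $e=\ell(v)$
satisfies $e<u$. It is thus distinct from $v$, it is incomparable to $v$,
and the pair $(e,v)$ contradicts our choice. So $\ell(u)\le\ell(v)$.
Symmetrically, $r(u)\le r(v)$. In particular $v$ has a larger midpoint
than $u$.

As $u$ and $v$ intersect, three cases remain: $v$ is a chord and $u$ is its
left endpoint; $u$ is a chord and $v$ is its right endpoint; or $u\to v$.
In each case (M1) or (M2) provides a colour $i$ with $u_i\ge v_i$. But then
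$v$ precedes $u$ in $L_i$, a contradiction.
\end{proof}

The next lemma restates the theorem of Bogart, Rabinovitch and
Trotter~\cite{BRT} that interval orders have unbounded dimension. We
include the short proof by shift graphs; compare~\cite{FHRT}.

\begin{lemma}\label{lem:unmarkable}
For each $k\ge2$ there is a diagram that is not markable.
\end{lemma}

\begin{proof}
Let $N=2^{2^k}+1$. For $1\le a<b\le N$ take a chord $x^{ab}$ that opens in
$(a-\frac13,a)$ and closes in $(b,b+\frac13)$, all endpoints being
distinct. Suppose that this diagram has a marking, and let
$$
S_{ab}=\{\,i\in[k] : x^{ab}_i>b-\tfrac13\,\}.
$$
If $a<b<c$ then $x^{ab}\to x^{bc}$. The colour $i$ given by (M2) satisfies
$$
b-\tfrac13<x^{bc}_i\le x^{ab}_i<b+\tfrac13,
$$
so it belongs to $S_{ab}$ and not to $S_{bc}$. Put
$\mathcal F_b=\{S_{ab}:a<b\}$. For $b<c$ the set $S_{bc}$ lies in
$\mathcal F_c$ and not in $\mathcal F_b$. We have found $N$ distinct
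families of subsets of $[k]$, which is impossible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sites and weighted chord diagrams}\label{sec:weight}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Condition (M1) ties one mark to each endpoint of a chord, and leaves $k-2$
marks free. In this section we learn how to tie down more of them.

Let $Q$ be a markable diagram. A \emph{site} of $Q$ is a real number $p$
that is not an endpoint of $Q$. Its \emph{cost} $\kappa(p)$ is the least
size of a set $A\subseteq[k]$ for which some marking of $Q$ has the
following property:
\begin{equation}\label{eq:cover}
\text{every chord $y\in Q$ containing $p$ has $y_i\ge p$ for some $i\in A$.}
\end{equation}
By (M1) the set $A=[k]$ always qualifies, so $0\le\kappa(p)\le k$.
Informally, $\kappa(p)$ is the number of marks that a new chord must spend
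on $Q$ if it opens at $p$ and closes after all of $Q$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Removing the last chord}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By Lemma~\ref{lem:unmarkable} we may choose a diagram $D^\star$ that is not
markable and has as few chords as possible. Let $x^\star$ be the chord of
$D^\star$ that opens last. From now on
$$
Q=D^\star\setminus\{x^\star\}.
$$
This diagram is markable. It is chosen once and for all for each $k$.

\begin{example}
For $k=2$ we can take for $D^\star$ the diagram of
Example~\ref{ex:triangle}. Then $Q=\{[1,4],[2,5]\}$. In every marking of
$Q$ the two right endpoints carry different colours. The sites $3$, $4.5$
and $5.5$ therefore have costs $2$, $1$ and $0$.
\end{example}

\begin{lemma}\label{lem:cost}
For every $s\in[k]$, the diagram $Q$ has a site of cost exactly $s$.
\end{lemma}

\begin{proof}
We first show that the site $p_0=\ell(x^\star)$ has cost $k$. Otherwise
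\eqref{eq:cover} holds at $p_0$ for some marking of $Q$ and some set $A$ of
size less than $k$. Enlarge $A$ so that $|A|=k-1$. Put the marks of
$x^\star$ with colours in $A$ at $\ell(x^\star)$, and the remaining mark at
$r(x^\star)$. Since $x^\star$ opens last, each of its crossings has the
form $y\to x^\star$, where $y$ contains $p_0$. By~\eqref{eq:cover} these
crossings satisfy (M2). So $D^\star$ is markable, a contradiction.

Now choose sites $p_0<p_1<\dots<p_m$ such that exactly one endpoint of $Q$
lies between any two consecutive ones, and none lies after $p_m$. Clearly
$\kappa(p_m)=0$. We claim that
\begin{equation}\label{eq:step}
\kappa(p_j)\le\kappa(p_{j+1})+1\qquad\text{for } 0\le j<m.
\end{equation}
No chord of $Q$ opens after $p_0$, so the endpoint between $p_j$ and
$p_{j+1}$ is the right endpoint of some chord $z$. Take a marking and a set
$A$ of size $\kappa(p_{j+1})$ that satisfy~\eqref{eq:cover} at $p_{j+1}$.
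Let $i$ be a colour with $z_i=r(z)$. Every chord containing $p_j$, other
than $z$, also contains $p_{j+1}$. Hence the same marking and the set
$A\cup\{i\}$ satisfy~\eqref{eq:cover} at $p_j$. This
proves~\eqref{eq:step}.

The sequence $\kappa(p_0),\dots,\kappa(p_m)$ goes from $k$ to $0$ and never
drops by more than one, so it takes every value in between.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Adding a chord at a site}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $p$ be a site of $Q$ of cost $s\ge1$, and let $q$ be the last endpoint
of $Q$. Note that $p<q$. Add a chord $x$ with $\ell(x)=p$ and $r(x)>q$. The
new crossings are exactly the pairs $y\to x$ where $y\in Q$ contains $p$.

\begin{lemma}\label{lem:add}
In every marking of $Q\cup\{x\}$, at least $s$ marks of $x$ lie in $[p,q]$.
Conversely, if marks are chosen for $x$ and at least $s$ of them equal $p$,
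then $Q$ has a marking for which all the new crossings satisfy
\textup{(M2)}.
\end{lemma}

\begin{proof}
Given a marking of $Q\cup\{x\}$, let $A=\{i:x_i\le q\}$. If $y\in Q$
contains $p$, then (M2) gives a colour $i$ with $p\le x_i\le y_i\le q$.
This colour is in $A$. Thus~\eqref{eq:cover} holds, and $|A|\ge s$.

For the converse, take a marking of $Q$ and a set $A$ of size $s$
satisfying~\eqref{eq:cover}. After permuting the colours in this marking we
may assume that $x_i=p$ for all $i\in A$. Then~\eqref{eq:cover} gives (M2)
for each new crossing.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{From weighted diagrams to \tpt-free posets}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{weighted diagram} is a diagram $W$ in which each endpoint $e$ has a
weight $w(e)\in[k-1]$. A marking of $W$ is \emph{full} if, for each chord
$x$ and each endpoint $e$ of $x$, at least $w(e)$ marks of $x$ equal $e$.
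The \emph{type} of a chord $x$ is the pair
$\big(w(\ell(x)),w(r(x))\big)$.

We turn $W$ into an unweighted diagram $\widetilde W$ as follows. Choose
pairwise disjoint closed intervals $J_e$, one centred at each endpoint $e$
of $W$. For each $e$, take a site of $Q$ of cost $w(e)$, which exists by
Lemma~\ref{lem:cost}. Send this site to $e$ by an affine map that shrinks
$Q$ into $J_e$. The map is taken increasing if $e$ is a left endpoint, and
decreasing if $e$ is a right endpoint. Let $Q_e$ be the image of $Q$, and
set
$$
\widetilde W=W\cup\bigcup_e Q_e .
$$

\begin{proposition}\label{prop:weight}
A nonempty weighted diagram $W$ has a full marking if and only if
$\dim P(\widetilde W)\le k$. For fixed $k$, the poset $P(\widetilde W)$ has
$O(|W|)$ elements and can be computed from $W$ in polynomial time.
\end{proposition}

\begin{proof}
The second statement holds because $Q$ and the chosen sites depend only on
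$k$. For the first, by Proposition~\ref{prop:mark} we must show that $W$
has a full marking if and only if $\widetilde W$ is markable.

A chord with no endpoint in $J_e$ either contains $J_e$ or is disjoint from
it. Hence the only chord outside $Q_e$ that can cross a chord of $Q_e$ is
the chord of $W$ with endpoint $e$. Up to an affine map, this chord and
$Q_e$ are in the situation of Lemma~\ref{lem:add}, with $s=w(e)$.

Given a full marking of $W$, we apply the second part of that lemma to each
$Q_e$ separately. The result is a marking of $\widetilde W$.

Conversely, take a marking of $\widetilde W$. By the first part of the
lemma, each chord $x$ of $W$ has at least $w(e)$ marks in $J_e$, for both
its endpoints $e$. Let $\theta$ be the map of the real line that collapses
each $J_e$ to $e$ and fixes all other numbers. It is weakly increasing, and
it fixes the endpoints of $W$. So the numbers $\theta(x_i)$, for $x\in W$,
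lie in $x$ and still satisfy (M2). They form a full marking of $W$.
\end{proof}

We shall mostly use chords of type $(1,k-1)$, which we call \emph{rigid}.
In a full marking, a rigid chord $z$ has one mark at $\ell(z)$ and all the
others at $r(z)$. Its marks are thus described by the colour $c(z)$ found
at $\ell(z)$, called the \emph{colour of} $z$. For a crossing between a
rigid chord $z$ and any chord $x$, condition (M2) takes the following form:
\begin{align}
x\to z:&\qquad x_{c(z)}\ge\ell(z), \label{eq:in}\\
z\to x:&\qquad x_i\le r(z)\ \text{ for some } i\ne c(z). \label{eq:out}
\end{align}
In particular, a crossing of two rigid chords satisfies (M2) if and only if
their colours differ.

\medskip
\noindent{\bf Remark.}
If all chords of $W$ are rigid, its full markings are the proper
$k$-colourings of its crossing graph. Crossing graphs of diagrams are known
as circle graphs, and by a theorem of Unger~\cite{unger} their
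$k$-colourability is NP-complete for $k\ge4$. For these values of $k$ our
main theorem thus follows already. The reduction of the next section does
not use Unger's theorem, and it covers $k=3$ as well.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The dimension of \tpt-free posets}\label{sec:dim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now come to the main result.

\begin{theorem}\label{thm:main}
For every fixed $k\ge3$, it is NP-complete to decide whether a given
\tpt-free poset has dimension at most $k$.
\end{theorem}

We fix $k\ge3$ for the rest of the section. The plan is to encode a system
of constraints in a weighted diagram. Long chords will carry the values of
the variables to the constraints. They cross each other in an uncontrolled
way, and we reserve one colour for these crossings, as in
Example~\ref{ex:triangle}. Two further chords will prevent the long chords
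from using this colour for anything else.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{From formulas to systems of constraints}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{system} consists of finitely many variables and finitely many
\emph{constraints}
$$
(a_1,\dots,a_s\mid b_1,\dots,b_s),\qquad s\in\{1,2\},
$$
where the $a_j$ and $b_j$ are variables, not necessarily distinct. An
assignment $v$ of values in $[k-1]$ to the variables \emph{violates} this
constraint if
$$
\{v(a_1),\dots,v(a_s)\}=\{v(b_1),\dots,v(b_s)\}
\quad\text{and this set has size } s.
$$
For instance, $(a\mid b)$ requires $v(a)\ne v(b)$. A \emph{solution} is an
assignment that violates no constraint.

An instance of \textsc{Not-All-Equal 3-Sat} is a list of clauses, each made
of three literals. It is \emph{satisfiable} if some truth assignment gives
every clause a true literal and a false literal. Deciding this is
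NP-complete~\cite{schaefer}.

\begin{lemma}\label{lem:nae}
From an instance of \textsc{Not-All-Equal 3-Sat} with $m\ge1$ clauses one
can compute, in polynomial time, a system with $O(m)$ variables and
constraints that has a solution if and only if the instance is satisfiable.
\end{lemma}

\begin{proof}
For each Boolean variable $u$ that occurs, take the literals $u$ and
$\bar u$ as variables of the system, with the constraint $(u\mid\bar u)$.
Add $k-3$ auxiliary variables, and constrain each to differ from all the
other variables. An assignment obeys these constraints exactly when the
auxiliary variables take $k-3$ distinct values and each pair $u,\bar u$
takes the two remaining values of $[k-1]$. Calling these two values true
and false, we get a truth assignment, and every truth assignment arises in
this way.

For each clause with literals $\alpha,\beta,\gamma$, add the constraint
$(\alpha,\bar\beta\mid\bar\beta,\gamma)$. As only two values are available
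to literals, it is violated exactly when both $v(\alpha)$ and $v(\gamma)$
differ from $v(\bar\beta)$. This means $v(\alpha)=v(\beta)=v(\gamma)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{From systems to weighted diagrams}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Sigma$ be a system. We reserve a segment of the line, called a
\emph{zone}, for each of its constraints and each of its variables. The
zones are pairwise disjoint. The weighted diagram $W(\Sigma)$ has three
kinds of chords.

\smallskip
\noindent\emph{Guards.} There is a chord $g$ of type $(k-1,1)$ and a rigid
chord $h$. From left to right, the line reads
$$
\ell(g),\quad \text{the constraint zones},\quad \ell(h),\quad r(g),\quad
\text{the variable zones},\quad r(h).
$$

\noindent\emph{Wires.} For each occurrence of a variable in a constraint
there is a chord of type $(1,k-2)$, called a wire. It opens in the zone of
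the constraint and closes in the zone of the variable.

\smallskip
\noindent\emph{Local chords.} The zone of a variable contains $k-2$ rigid
chords $z^1,\dots,z^{k-2}$. It reads
$$
\ell(z^1),\dots,\ell(z^{k-2}),\quad R,\quad r(z^1),\dots,r(z^{k-2}),
$$
where $R$ lists the right endpoints of the wires of this variable, in any
order. The zone of a constraint $(a_1,\dots,a_s\mid b_1,\dots,b_s)$
contains $k-s+1$ rigid chords $y^0,y^1,\dots,y^{k-s}$. It reads
$$
\ell(y^0),\quad L_a,\quad \ell(y^1),\dots,\ell(y^{k-s}),\quad r(y^0),
\quad L_b,\quad r(y^1),\dots,r(y^{k-s}).
$$
Here $L_a$ lists the left endpoints of the wires for $a_1,\dots,a_s$, and
$L_b$ those of the wires for $b_1,\dots,b_s$.

\begin{example}
Let $k=3$, and place the zone of $(a_1,a_2\mid b_1,b_2)$ on the positions
$1,\dots,8$. Its local chords are $y^0=[1,5]$ and $y^1=[4,8]$. The wires
for $a_1$ and $a_2$ open at $2$ and $3$; they cross $y^0$ and contain
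$y^1$. The wires for $b_1$ and $b_2$ open at $6$ and $7$; they cross $y^1$
and are disjoint from $y^0$.
\end{example}

A chord with no endpoint in a zone crosses none of the local chords of that
zone. The following is therefore a complete list of the crossings of
$W(\Sigma)$:
\begin{enumerate}
\item[(C1)] $g\to h$, and $g\to x\to h$ for every wire $x$;
\item[(C2)] some pairs of wires;
\item[(C3)] all pairs of local chords from the same zone;
\item[(C4)] in a variable zone, $x\to z^j$ for all $j$ and all wires $x$
  that close in $R$;
\item[(C5)] in a constraint zone, $y^0\to x$ for the wires $x$ that open in
  $L_a$, and $y^j\to x$ for all $j\ge1$ and the wires $x$ that open in
  $L_b$.
\end{enumerate}

\begin{proposition}\label{prop:system}
The system $\Sigma$ has a solution if and only if $W(\Sigma)$ has a full
marking.
\end{proposition}

\begin{proof}
Say that the marks of a wire $x$ are \emph{standard} if
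$\ell(h)\le x_k\le r(g)$, one other mark equals $\ell(x)$, and the
remaining $k-2$ marks equal $r(x)$. The colour at $\ell(x)$ then belongs to
$[k-1]$. We call it the \emph{value} $v(x)$ of the wire.

Suppose for the moment that standard marks have been chosen for all wires.
We determine, zone by zone, when the local chords can be coloured so that
the crossings (C3)--(C5) satisfy (M2). By (C3), the local chords of a zone
must receive distinct colours.

\smallskip
{\sf Variable zones.} By~\eqref{eq:in}, a crossing $x\to z^j$ satisfies
(M2) exactly when the mark of $x$ of colour $c(z^j)$ is at $r(x)$, that is,
when
$$
c(z^j)\in[k-1]\setminus\{v(x)\}.
$$
This set has $k-2$ elements, so the colours of the $z^j$ must fill it.
Hence the zone can be coloured if and only if all the wires that close in
it have the same value.

\smallskip
{\sf Constraint zones.} The only mark of a wire $x$ to the left of
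$\ell(h)$ has colour $v(x)$. By~\eqref{eq:out}, a crossing $y^j\to x$ thus
satisfies (M2) exactly when $c(y^j)\ne v(x)$. Let $A$ and $B$ be the sets
of values of the wires that open in $L_a$ and $L_b$, respectively. Both
have size at most $s$. We need distinct colours such that
$$
c(y^0)\in[k]\setminus A
\qquad\text{and}\qquad
c(y^1),\dots,c(y^{k-s})\in[k]\setminus B .
$$
If $|B|<s$, choose any $c(y^0)$ outside $A$, which is possible since
$|A|\le2<k$. At least $k-|B|-1\ge k-s$ colours remain for the other chords,
so the zone can be coloured. If $|B|=s$, the chords $y^1,\dots,y^{k-s}$ use
up $[k]\setminus B$, and what we need is a colour $c(y^0)$ in
$B\setminus A$. As $|A|\le|B|$, there is one unless $A=B$. Hence the zone
can be coloured in all cases except when $A=B$ and $|B|=s$.

\smallskip
Now take a full marking of $W(\Sigma)$. The guard $g$ has one mark at
$r(g)$ and all the others at $\ell(g)$. After permuting the colours we may
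assume that $g_k=r(g)$. For a crossing $g\to x$, condition (M2) then says
$x_k\le r(g)$. Applied to $h$, this gives $c(h)=k$. For a wire $x$, the
crossings $g\to x\to h$ and~\eqref{eq:in} give
$$
\ell(h)\le x_k\le r(g).
$$
So $x_k$ is not an endpoint of $x$. Since $x$ has type $(1,k-2)$, its marks
are standard. By the analysis of the variable zones, all wires of a
variable have the same value, which we assign to that variable. (A variable
without wires gets any value.) By the analysis of the constraint zones,
this assignment is a solution.

Conversely, take a solution. Give each wire $x$ the standard marks whose
value is that of its variable, with $x_k=\ell(h)$. Let $c(h)=k$, let
$g_k=r(g)$, and put the other marks of $g$ at $\ell(g)$. All crossings (C1)
and (C2) satisfy (M2) with the colour $k$. By the analysis above every zone
can be coloured, and we obtain a full marking.
\end{proof}

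\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem is in NP, since a realizer can be checked in polynomial time.
Given an instance of \textsc{Not-All-Equal 3-Sat}, form the system $\Sigma$
of Lemma~\ref{lem:nae}, the weighted diagram $W=W(\Sigma)$, and the
\tpt-free poset $P(\widetilde W)$. This takes polynomial time. By
Propositions~\ref{prop:system} and~\ref{prop:weight}, the instance is
satisfiable if and only if $\dim P(\widetilde W)\le k$.
\end{proof}

\noindent{\bf Remarks}\\
1. The diagram $Q$ and its sites are constants of the reduction, so their
existence is all that the proof needs. They can also be found by a finite
search. Indeed, Lemma~\ref{lem:unmarkable} bounds the size of $D^\star$,
and in computing $\kappa(p)$ one may round each mark down to the nearest
number that is an endpoint or equals $p$.

\noindent
2. An instance with $m$ clauses gives a poset with $O(m)$ elements. The
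usual reduction from \textsc{3-Sat} to \textsc{Not-All-Equal 3-Sat} is also
linear. Under the exponential time hypothesis, \textsc{3-Sat} with $m$
clauses cannot be solved in time $2^{o(m)}$~\cite{IPZ}. Under the same
hypothesis, then, the problem of Theorem~\ref{thm:main} cannot be solved in
time $2^{o(n)}$ for posets with $n$ elements.

\noindent
3. The case $k=3$ shows that it is NP-hard to approximate the dimension of
a \tpt-free poset within any factor smaller than $4/3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The number of linear extensions}\label{sec:count}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $e(P)$ be the number of linear extensions of $P$. Brightwell and
Winkler~\cite{BW} proved that computing $e(P)$ is \#P-complete. The same is
known for N-free orders~\cite{FM}, and for posets of height two or of
dimension two~\cite{DP}. We have not found the case of \tpt-free posets in
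the literature, and a short argument settles it. As in~\cite{BW}, we build
one poset for each of several primes and use the Chinese remainder theorem.

Let $G$ be a bipartite graph without isolated vertices, with parts
$\{1,\dots,n\}$ and $\{n+1,\dots,2n\}$. We write its edges as pairs $(i,j)$
with $i<j$. Let $E$ be the set of edges and $\pmat(G)$ the number of
perfect matchings. Put
$$
d_i=1\quad\text{for } i\le n,
\qquad\qquad
d_j=\deg(j)-1\quad\text{for } j>n,
$$
so that $d_1+\dots+d_{2n}=|E|$. For a prime $p>n$, let $P_p(G)$ be the
interval order formed by
\begin{itemize}
\item the points $[i,i]$, for $1\le i\le2n$;
\item one interval $[i+\frac13,\,j-\frac13]$ for each edge $(i,j)$;
\item $p-1-d_i$ copies of the interval $[0,\,i-\frac13]$, for
  $1\le i\le2n$.
\end{itemize}
This poset has $N=2np$ elements.

\begin{example}
Let $G$ be a single edge, and let $p=3$. Then $P_3(G)$ has a greatest
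element, and below it a 3-element chain and two elements unrelated to the
chain and to each other. It has $5\cdot4=20$ linear extensions, and
$20\equiv-1\pmod 3$.
\end{example}

\begin{lemma}\label{lem:cong}
We have $e(P_p(G))\equiv(-1)^n\pmat(G)\pmod p$.
\end{lemma}

\begin{proof}
Consider the polynomial
$$
\Phi(t)=\prod_{(i,j)\in E}(t_j-t_i)
=\sum_\alpha c_\alpha\, t_1^{\alpha_1}\cdots t_{2n}^{\alpha_{2n}} .
$$
A term in the expansion of the product is given by the set $M$ of edges
$(i,j)$ at which $-t_i$ is chosen. Its exponent vector is
$d=(d_1,\dots,d_{2n})$ exactly when every vertex lies on one edge of $M$.
Hence $c_d=(-1)^n\pmat(G)$.

In $P_p(G)$, any two disjoint intervals that are not points are separated
by a point. The order is thus generated by the chain of points and the
relations
$$
[i,i]<[i+\tfrac13,\,j-\tfrac13]<[j,j]
\qquad\text{and}\qquad
[0,\,i-\tfrac13]<[i,i].
$$
Give the $N$ elements independent uniform labels in $[0,1]$. The labels
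respect the order with probability $e(P_p(G))/N!$. Conditioning on the
labels $t_1,\dots,t_{2n}$ of the points, we find
$$
\frac{e(P_p(G))}{N!}
=\int_{0<t_1<\dots<t_{2n}<1}\Phi(t)\prod_{i=1}^{2n}t_i^{\,p-1-d_i}\;dt .
$$
Integrating each monomial in $t_1$, then $t_2$, and so on, gives
$$
e(P_p(G))=\sum_\alpha c_\alpha\,
\frac{N!}{s_1(\alpha)\cdots s_{2n}(\alpha)},
\qquad\text{where}\quad
s_m(\alpha)=\sum_{i\le m}(\alpha_i+p-d_i).
$$
Since $p>d_i$ and $\Phi$ is homogeneous of degree $|E|$, we have
$1\le s_1(\alpha)<\dots<s_{2n}(\alpha)=N$. So each fraction is the product
of the integers of $[N]$ other than the $s_m(\alpha)$. Now $[N]$ contains
exactly $2n$ multiples of $p$. The fraction is therefore divisible by $p$
unless $s_m(\alpha)=mp$ for all $m$, which means $\alpha=d$. In that case
it is congruent to $((p-1)!)^{2n}$, and so to $1$ by Wilson's theorem. Thus
$e(P_p(G))\equiv c_d\pmod p$.
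\end{proof}

\begin{theorem}\label{thm:count}
Counting the linear extensions of a \tpt-free poset is \#P-complete under
polynomial-time Turing reductions.
\end{theorem}

\begin{proof}
The problem is clearly in \#P. By Valiant's theorem~\cite{valiant},
computing $\pmat(G)$ for bipartite graphs is \#P-complete, and we may
assume that the parts have equal size and no vertex is isolated. Let $p$
run over the first $n$ primes larger than $n$. They are among the first
$2n$ primes, so they are bounded by a polynomial in $n$, and the posets
$P_p(G)$ can be built in polynomial time. By Lemma~\ref{lem:cong}, the
numbers $e(P_p(G))$ give $\pmat(G)$ modulo each of these primes. Their
product exceeds $n^n\ge\pmat(G)$, so the Chinese remainder theorem recovers
$\pmat(G)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final questions and remarks}\label{sec:open}
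%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{question}
Can the dimension of a \tpt-free poset be approximated in polynomial time
up to an additive constant? Our diagram $Q$ is tuned to one value of $k$,
and Lemma~\ref{lem:add} says nothing about its markings with more colours.
\end{question}

\begin{question}
For $k=3$, how many chords does a markable diagram need in order to have a
site of cost 2? Weight 1 requires no gadget, so one such diagram would make
the reduction for $k=3$ explicit. The bound that comes from
Lemma~\ref{lem:unmarkable} is presumably far too large.
\end{question}

\begin{question}
Does Theorem~\ref{thm:count} remain true when all intervals have the same
length? Our construction nests intervals freely in order to store a graph,
and this is no longer possible.
\end{question}

\begin{thebibliography}{99}

\bibitem{BRT} K. P. Bogart, I. Rabinovitch and W. T. Trotter, A bound on
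the dimension of interval orders, \emph{J. Combin. Theory Ser. A}
\textbf{21} (1976) 319--328.

\bibitem{BCDK} M. Bousquet-M\'elou, A. Claesson, M. Dukes and S. Kitaev,
$(2+2)$-free posets, ascent sequences and pattern avoiding permutations,
\emph{J. Combin. Theory Ser. A} \textbf{117} (2010) 884--909;
arXiv:0806.0666.

\bibitem{BW} G. Brightwell and P. Winkler, Counting linear extensions,
\emph{Order} \textbf{8} (1991) 225--242.

\bibitem{BEL} S. A. Burr, P. Erd\H{o}s and L. Lov\'asz, On graphs of Ramsey
type, \emph{Ars Combin.} \textbf{1} (1976) 167--190.

\bibitem{DP} S. Dittmer and I. Pak, Counting linear extensions of
restricted posets, arXiv:1802.06312.

\bibitem{DM} B. Dushnik and E. W. Miller, Partially ordered sets,
\emph{Amer. J. Math.} \textbf{63} (1941) 600--610.

\bibitem{felsner} S. Felsner, \emph{Interval Orders: Combinatorial
Structure and Algorithms}, PhD thesis, Technische Universit\"at Berlin
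(1992).

\bibitem{FM} S. Felsner and T. Manneville, Linear extensions of N-free
orders, \emph{Order} \textbf{32} (2015) 147--155.

\bibitem{FMP} S. Felsner, I. Musta\c{t}\u{a} and M. Pergel, The complexity
of the partial order dimension problem: closing the gap, \emph{SIAM J.
Discrete Math.} \textbf{31} (2017) 172--189.

\bibitem{fishburn} P. C. Fishburn, Intransitive indifference with unequal
indifference intervals, \emph{J. Math. Psych.} \textbf{7} (1970) 144--149.

\bibitem{FHRT} Z. F\"uredi, P. Hajnal, V. R\"odl and W. T. Trotter,
Interval orders and shift graphs, in: \emph{Sets, Graphs and Numbers},
Colloq. Math. Soc. J\'anos Bolyai \textbf{60}, North-Holland, 1992,
297--313.

\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane, Which problems have
strongly exponential complexity?, \emph{J. Comput. System Sci.}
\textbf{63} (2001) 512--530.

\bibitem{KT} H. A. Kierstead and W. T. Trotter, Interval orders and
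dimension, \emph{Discrete Math.} \textbf{213} (2000) 179--188.

\bibitem{KST} J. Kratochv\'{\i}l, P. Savick\'y and Zs. Tuza, One more
occurrence of variables makes satisfiability jump from trivial to
NP-complete, \emph{SIAM J. Comput.} \textbf{22} (1993) 203--210.

\bibitem{rabinovitch} I. Rabinovitch, The dimension of semiorders,
\emph{J. Combin. Theory Ser. A} \textbf{25} (1978) 50--61.

\bibitem{RR} I. Rabinovitch and I. Rival, The rank of a distributive
lattice, \emph{Discrete Math.} \textbf{25} (1979) 275--279.

\bibitem{schaefer} T. J. Schaefer, The complexity of satisfiability
problems, in: \emph{Proc. 10th ACM Symposium on Theory of Computing}, 1978,
216--226.

\bibitem{unger} W. Unger, On the $k$-colouring of circle-graphs, in:
\emph{STACS 88}, Lecture Notes in Comput. Sci. \textbf{294}, Springer,
1988, 61--72.

\bibitem{valiant} L. G. Valiant, The complexity of computing the permanent,
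\emph{Theoret. Comput. Sci.} \textbf{8} (1979) 189--201.

\bibitem{yannakakis} M. Yannakakis, The complexity of the partial order
dimension problem, \emph{SIAM J. Algebraic Discrete Methods} \textbf{3}
(1982) 351--358.

\end{thebibliography}
\end{document}
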